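\documentclass[10pt, oneside, reqno]{amsproc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fhi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Steiner minimal trees for zonoids]{Sharp degree bounds for Steiner minimal trees in spaces whose unit ball is a zonoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel (2007) found the maximum degree of a given point in a Steiner minimal tree when the unit ball is the projection of an $(n+1)$-cube along its diagonal.
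We treat all projections of cubes, and their limits, the zonoids.
For all sufficiently large $n$ the degree in such a space is at most $2^n$, and it is at most $(\frac34+o(1))2^n$ unless the unit ball is almost a parallelotope.
Both bounds are sharp.
This proves the bounds conjectured by Cieslik and by Morgan for zonoids of large dimension.
For Swanepoel's space we determine the maximum degree of a Steiner point exactly, in every dimension.
We also give, for every $n\geq2$, a norm with a given point of degree $2^n+2$, and we disprove Conger's conjecture on elliptic norms for every $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\M^n=(\R^n,\norm{\cdot})$ be a normed space with unit ball $B$.
A \emph{Steiner tree} of a finite set $N\subset\M^n$ is a tree $T$ whose vertices are points of $\M^n$ and include $N$.
Its length $\ell(T)$ is the sum of the norms of its edges, and a shortest one is a \emph{Steiner minimal tree} (SMT) of $N$.
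The vertices in $N$ are \emph{given points} or \emph{nodes}, and the others are \emph{Steiner points}.
As in \cite{Swa07}, $d(\M^n)$ and $s(\M^n)$ denote the largest degrees that a node and a Steiner point, respectively, can have in an SMT in $\M^n$.
Always $s(\M^n)\leq d(\M^n)$, and both equal $2^n$ for $\ell_\infty^n$.
The study of these numbers has been guided by two conjectures.

\begin{conjecture}[Cieslik \cite{Cieslik}]
Every $\M^n$ satisfies $d(\M^n)\leq 2^{n+1}-2$.
\end{conjecture}

\begin{conjecture}[Morgan \cite{Morgan, Morganbook}]
Every $\M^n$ satisfies $s(\M^n)\leq 2^n$.
\end{conjecture}

Both are true in the plane \cite{Cieslik2, Swa00}.
The best general bound recorded in the survey \cite[\S6.2]{Survey} is $d(\M^n)=O(2^nn^2\log n)$, from \cite{Swa05}.
Cieslik expected the extremal space to be $\M_Z^n$, whose unit ball $\conv([0,1]^n\cup[-1,0]^n)$ is a projection of the $(n+1)$-cube.
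Swanepoel \cite{Swa07} showed that in fact
\begin{equation}\label{swa}
d(\M_Z^n)=\binom{n+2}{\lfloor(n+2)/2\rfloor}.
\end{equation}
This exceeds $2^n$ for $2\leq n\leq6$ and is smaller than $2^n$ for $n\geq7$.

One may ask whether another projection of a cube does better.
The linear images of cubes of arbitrary dimension are the \emph{zonotopes}, and their limits are the \emph{zonoids}.
The unit ball is a zonoid exactly when the dual space embeds isometrically in $L_1$ \cite{Bolker}; for instance, this is so for every normed plane.
Our main result gives the exact maximum over this whole class in large dimensions.

\begin{theorem}\label{main}
There is an $n_0$ such that for every $n\geq n_0$ and every $\M^n$ whose unit ball is a zonoid,
\[ s(\M^n)\leq d(\M^n)\leq 2^n.\]
If moreover the Banach--Mazur distance from $\M^n$ to $\ell_\infty^n$ exceeds $1+\varepsilon_n$, where $\varepsilon_n=2^{-n^{1/11}}$, then $d(\M^n)\leq(\frac34+\varepsilon_n)2^n$.
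\end{theorem}

We prove this in Section~\ref{sec:main}.
The cube attains the first bound.
To see that $\frac34$ cannot be lowered, let $B$ be the product of a regular hexagon and an $(n-2)$-cube.
There are then $3\cdot2^{n-2}$ unit vectors at mutual distance $2$, so $s(\M^n)\geq\frac342^n$ by an observation of Moore (see \cite{GP} and \cite[\S6]{Swa07}).
The distance from this space to $\ell_\infty^n$ is at least $4/3$, the projection constant of the hexagonal plane \cite{Grunbaum}.

For Steiner points in $\M_Z^n$, the results of \cite{Swa07} place $s(\M_Z^n)$ between $\binom{n+1}{\lfloor(n+1)/2\rfloor}$ and \eqref{swa}, leaving a gap of a factor about $2$.
We close it in Section~\ref{sec:levels}.

\begin{theorem}\label{steiner}
For every $n\geq2$,
\[ s(\M_Z^n)=\binom{n+2}{\lfloor(n+2)/2\rfloor}-\Bigl\lfloor\frac{n+2}{2}\Bigr\rfloor.\]
\end{theorem}

For $n=2,\dots,6$ the values are $4$, $8$, $17$, $32$, $66$.
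Thus Theorem~\ref{main} needs a restriction on the dimension even for Steiner points.
The next result shows that the bound $d(\M^n)\leq2^n$ also needs a restriction on the unit ball.
For every $n\geq7$ it improves on $2^n$, the largest degree exhibited in \cite{Swa07}.

\begin{theorem}\label{plustwo}
Let $n\geq2$ and let $\M^n$ have unit ball $\conv([-1,1]^n\cup\{\pm2e_1\})$.
Then $d(\M^n)=2^n+2$.
\end{theorem}

A norm is \emph{elliptic} if it is the sum of a norm and a Euclidean norm.
Extending an example of Conger, Swanepoel \cite{Swa07} showed that $\norm{\cdot}_1+\lambda\norm{\cdot}_2$ has $s=d=2n$ for $0<\lambda\leq1$.
This was thought to be extremal.

\begin{conjecture}[Conger {\cite[p.~128]{Morganbook}}]
If the norm of $\M^n$ is elliptic and piecewise differentiable, then $s(\M^n)\leq2n$.
\end{conjecture}

The following norms are elliptic and piecewise $C^\infty$, so the conjecture fails for every $n\geq3$.

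\begin{theorem}\label{conger}
Let $n\geq2$, $0<\lambda\leq4^{-n}/\sqrt n$ and $\M^n=(\R^n,\norm{\cdot}_\infty+\lambda\norm{\cdot}_2)$.
Then $s(\M^n)=d(\M^n)=2^n$.
\end{theorem}

Theorems~\ref{plustwo} and \ref{conger} are proved in Section~\ref{sec:cube}.
We do not settle Cieslik's conjecture for arbitrary norms.
Also, our $n_0$ is very large, and we do not know whether the larger of $2^n$ and \eqref{swa} bounds $d(\M^n)$ for zonoids in every dimension.

The proof of Theorem~\ref{main} compares a star with trees that have one long trunk and many short branches (Section~\ref{sec:tests}).
The trunk moves the problem to a quotient space of small dimension, and its length is negligible because so many branches share it.
We take a basis from among the segments that generate the zonoid.
If some generator has many non-negligible coordinates, then an analogue of Swanepoel's exclusion of chains of three sets gives degree $o(2^n)$.
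As the other generators are arbitrary, this needs branches that work in many unknown quotients at once, and we obtain them from a self-similar measure (Section~\ref{sec:entropy}).
If there is no such generator, then a random quotient is almost a cube, and we can count directly.

\section{Basic definitions}
We write $[n]=\{1,\dots,n\}$ and $t^+=\max\{t,0\}$.
The origin is $o$, and $x(i)$ is the $i$th coordinate of $x$.
For $R\subseteq[n]$, the coordinate projection is $\pi_R:\R^n\to\R^R$.
Logarithms are natural.

\subsection{Vertex figures}
Call a finite set $S$ of unit vectors a \emph{node figure} if the star joining $o$ to the points of $S$ is an SMT of $S\cup\{o\}$, and a \emph{Steiner figure} if this star is an SMT of $S$.
Every Steiner figure is a node figure.
By cutting off the edges at a vertex of an SMT at a small distance and rescaling, we see that $d(\M^n)$ and $s(\M^n)$ are the largest sizes of a node figure and of a Steiner figure.

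Let $\norm{\cdot}^*$ be the dual norm.
For a unit vector $u$, let $\partial u$ be the set of functionals $\fhi$ with $\norm{\fhi}^*=\fhi(u)=1$, and put
\[ h_u(x):=\min\{\fhi(x):\fhi\in\partial u\}.\]
The function $h_u$ is positively homogeneous, and
\[ h_u(x+y)\geq h_u(x)+h_u(y),\qquad h_u(x)\geq-\norm{x},\qquad h_u(u)=1.\]
We use these properties without comment.
Since $\partial u$ is the subdifferential of the norm at $u$, the formula for the directional derivative of a convex function \cite[Theorem~23.4]{Rockafellar} gives
\begin{equation}\label{derivative}
\norm{u-tx}=1-th_u(x)+o(t)\qquad\text{as }t\downarrow0.
\end{equation}

\subsection{Zonoids as unit balls}\label{sec:zonoids}
The unit ball is a zonoid if and only if there is a finite even Borel measure $\nu$ on the unit sphere of $\M^n$ such that
\begin{equation}\label{zonoid}
\norm{\fhi}^*=\int\abs{\fhi(a)}\,d\nu(a)
\end{equation}
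for all functionals $\fhi$ \cite{Bolker}.
The points of the support of $\nu$ are the \emph{generators}.
They form a compact spanning set.
By Auerbach's lemma there are functionals $\fhi_1,\dots,\fhi_n$ of norm $1$ with $\norm{x}\leq\sum_i\abs{\fhi_i(x)}$ for all $x$.
Integrating this inequality shows that $\nu$ has total mass at most $n$.

Choose generators $e_1,\dots,e_n$ whose determinant has the largest absolute value, and use them as the coordinate basis.
We remain free to permute them and to change their signs.
By Cramer's rule, $\norm{a}_\infty\leq1$ for every generator $a$.
The $i$th coordinate functional has norm
\[ \beta_i:=\int\abs{a(i)}\,d\nu(a),\]
and $1\leq\beta_i\leq n$, the lower bound because $\norm{e_i}=1$.
Hence
\begin{equation}\label{compare}
\norm{x}_\infty\leq n\norm{x}\quad\text{and}\quad\norm{x}\leq\norm{x}_1\qquad\text{for all }x.
\end{equation}

\begin{lemma}\label{sign}
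If $u$ is a unit vector and $a$ is a generator, then $h_u(a)\geq0$ or $h_u(-a)\geq0$.
\end{lemma}
\begin{proof}
Otherwise there are $\fhi,\psi\in\partial u$ with $\fhi(a)<0<\psi(a)$.
Then $\abs{\fhi+\psi}<\abs{\fhi}+\abs{\psi}$ in a neighbourhood of $a$.
By \eqref{zonoid}, $\norm{\fhi+\psi}^*<2=(\fhi+\psi)(u)$, which is impossible.
\end{proof}

For each unit vector $u$ we may therefore fix $\sigma_u\in\{\pm1\}^n$ with $h_u(\sigma_u(i)e_i)\geq0$ for all $i$.
Say that $x$ \emph{conforms} to $\sigma_u$ if $\sigma_u(i)x(i)\geq0$ for all $i$.
Then
\begin{equation}\label{conform}
h_u(x)\geq0\quad\text{whenever $x$ conforms to $\sigma_u$.}
\end{equation}

For $R\subseteq[n]$ put $Q_R:=\prod_{i\in R}[-\beta_i,\beta_i]$.
Note that $\pi_RB\subseteq Q_R$.

\begin{lemma}\label{nearbox}
Let $R\subseteq[n]$ and $\eta>0$.
Let $G$ be the set of generators $a$ with $\abs{a(i)}\geq\eta$ for at least two $i\in R$.
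If $\delta:=\nu(G)+2n\eta<1$, then $(1-\delta)Q_R\subseteq\pi_RB$.
\end{lemma}
\begin{proof}
Let $\fhi(x)=\sum_{i\in R}c_ix(i)$.
For a generator $a\notin G$, the triangle inequality gives $\abs{\fhi(a)}\geq\sum_{i\in R}\abs{c_i}(\abs{a(i)}-2\eta)$.
Integrate over these generators, and use $\abs{a(i)}\leq1\leq\beta_i$, to obtain
\[ \norm{\fhi}^*\geq\sum_{i\in R}\abs{c_i}\bigl(\beta_i-\nu(G)-2n\eta\bigr)\geq(1-\delta)\sum_{i\in R}\abs{c_i}\beta_i.\]
The two ends are the support functions of $\pi_RB$ and $(1-\delta)Q_R$.
\end{proof}

\section{Testing a star for minimality}\label{sec:tests}
In this section the norm is arbitrary.
We begin with a necessary condition.
Its special case with a single new Steiner point underlies the upper bound of \cite{Swa05}.

\begin{lemma}\label{trunk}
If $S$ is a node figure, then for all $z,y_1,\dots,y_J\in\M^n$,
\[ \sum_{u\in S}\max_{j\in[J]}h_u(z+y_j)^+\leq\norm{z}+\sum_{j=1}^J\norm{y_j}.\]
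\end{lemma}
\begin{proof}
For $t>0$, join $o$ to $tz$, and join $tz$ to each $t(z+y_j)$.
If $\max_jh_u(z+y_j)>0$, join $u$ to a point $t(z+y_j)$ for which this maximum is attained.
Join every other $u\in S$ to $o$.
This graph connects $S\cup\{o\}$, so its length is at least $\abs{S}$.
By \eqref{derivative} its length is
\[ \abs{S}+t\Bigl(\norm{z}+\sum_j\norm{y_j}-\sum_{u\in S}\max_jh_u(z+y_j)^+\Bigr)+o(t).\qedhere\]
\end{proof}

\begin{lemma}\label{count}
Let $R\subseteq[n]$, and let $Q\subset\R^R$ be a box centred at the origin with $\frac56Q\subseteq\pi_RB\subseteq Q$.
Let $S'$ be a subset of a node figure, and suppose that $z$ satisfies
\begin{equation}\label{serves}
h_u(z+w)\geq-\tfrac1{20}\quad\text{whenever $\pi_Rw=o$ and $\norm{w}\leq3$}
\end{equation}
for each $u\in S'$.
Then $\abs{S'}\leq2^{\abs{R}}+10\norm{z}$.

In particular, if $\frac56Q\subseteq B\subseteq Q$ for a centred box $Q\subset\R^n$, then $d(\M^n)\leq2^n$.
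\end{lemma}
\begin{proof}
The box $Q$ is covered by the $2^{\abs{R}}$ sets $c+\frac12Q$, where $c$ is a vertex of $\frac12Q$.
Partition $S'$ into classes $S_c$ with $\pi_RS_c\subseteq c+\frac12Q$.
Since $\frac12Q\subseteq\frac35\pi_RB$, there is a $y_c$ with $\pi_Ry_c=c$ and $\norm{y_c}\leq\frac35$.
For the same reason, if $u\in S_c$ then $y_c=u+b+w$ with $\norm{b}\leq\frac35$ and $\pi_Rw=o$.
Here $\norm{w}\leq\frac{11}5$, so
\[ h_u(z+y_c)\geq h_u(u)+h_u(b)+h_u(z+w)\geq1-\tfrac35-\tfrac1{20}=\tfrac7{20}.\]
Apply Lemma~\ref{trunk} to $z$ and those $y_c$ for which $\abs{S_c}\geq2$.
As $\frac7{20}k-\frac35\geq\frac1{10}(k-1)$ for $k\geq2$, we obtain $\sum_c(\abs{S_c}-1)^+\leq10\norm{z}$, and the bound follows.
For the last statement take $R=[n]$ and $z=o$.
\end{proof}

Our sufficient condition is a non-linear form of the paired calibrations of Lawlor and Morgan \cite{LM}.

\begin{lemma}\label{calibration}
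Let $S$ be a finite set, and let $g_u:\M^n\to\R$, $u\in S$, be functions such that $\sum_{u\in I}g_u$ is $1$-Lipschitz for every $I\subseteq S$.
If $T$ is a Steiner tree of $S$ and $x$ is any point on $T$, then
\[ \ell(T)\geq\sum_{u\in S}\bigl(g_u(u)-g_u(x)\bigr).\]
\end{lemma}
\begin{proof}
Make $x$ a vertex and direct the edges away from it.
For a directed edge $pq$, let $I$ consist of those $u\in S$ whose path from $x$ uses $pq$.
Then $\norm{q-p}\geq\sum_{u\in I}(g_u(q)-g_u(p))$.
Summing over all edges, the terms belonging to each $u$ telescope.
\end{proof}

To check the hypothesis it is enough to cover $\M^n$ by finitely many closed convex sets, on each of which every sum $\sum_{u\in I}g_u$ agrees with a linear functional of norm at most $1$.

\section{Self-similar random points}\label{sec:entropy}
A uniform random point of a convex body $K\subset\R^m$ lies in the homothet $(1-\lambda)u+\lambda K$, where $u\in K$, with probability $\lambda^m$.
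This is the volume argument of Danzer and Gr\"unbaum \cite{DG}, variants of which are used to bound fractional illumination numbers \cite{Naszodi, Gorodzha}.
We need one random point that has such a property in all projections simultaneously, and uniformity is not preserved by projections.
The following construction does commute with linear maps.
The entropy computation is of a kind familiar from the dimension theory of self-similar measures; cf.\ \cite{FH}.

\begin{lemma}\label{entropy}
Let $K\subset\R^m$ be a convex body, let $0<\lambda<1$, and let $U$ be a random point of $K$ taking finitely many values.
Let $U_0,U_1,\dots$ be independent copies of $U$, and put
\[ Y=(1-\lambda)\sum_{j\geq0}\lambda^jU_j,\qquad p(u)=\Prob\bigl(Y\in(1-\lambda)u+\lambda K\bigr).\]
Then $\E\log p(U)\geq m\log\lambda$.
Consequently, if $J$ is a positive integer with $J\lambda^m(1+m\log(1/\lambda))\leq1$, then
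\[ \E\bigl[1-(1-p(U))^J\bigr]\geq\tfrac12J\lambda^m.\]
\end{lemma}
\begin{proof}
Write $K_u=(1-\lambda)u+\lambda K\subseteq K$.
Let $X_0$ be uniform in $K$ and independent of the $U_j$, and let $X_{t+1}=(1-\lambda)U_t+\lambda X_t$.
Each $X_t$ has a bounded density $f_t$ supported in $K$.
Its entropy $H_t=-\int f_t\log f_t$ is therefore finite and at most $\log\vol K$.
It follows that $\liminf_t(H_{t+1}-H_t)\leq0$.

Given $U_t=u$, the point $X_{t+1}$ has a density $f^u_{t+1}$ supported in $K_u$, with entropy $H_t+m\log\lambda$.
Put $p_t(u)=\Prob(X_t\in K_u)$.
Since $f_{t+1}=\E f_{t+1}^U$, Jensen's inequality gives
\[ H_{t+1}-H_t-m\log\lambda=\E\int f^U_{t+1}\log\frac{f^U_{t+1}}{f_{t+1}}\geq-\E\log p_{t+1}(U).\]
Now $X_t\to Y$ in distribution and $K_u$ is closed, so $\limsup_tp_t(u)\leq p(u)$.
Taking lower limits in the last display proves the first assertion.

For $0<p\leq1$ we have
\[ 1-(1-p)^J\geq\tfrac12\min\{Jp,1\}\geq\tfrac12J\lambda^m\bigl(1+\log(p/\lambda^m)\bigr).\]
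The second inequality uses $1+\log x\leq x$ for the term $Jp$, and the hypothesis on $J$ for the term $1$.
Put $p=p(U)$ and take expectations.
\end{proof}

\section{Using random chains and quotients to prove Theorem~\ref{main}}\label{sec:main}
Let $B$ be a zonoid, with coordinates as in Section~\ref{sec:zonoids}, and let $S$ be a node figure.
Put
\[ L=2^{\lceil n^{1/11}\rceil},\qquad m=8\lceil n^{1/11}\rceil,\qquad D=\lceil n^{2/5}\rceil.\]
Then $2^m=L^8$ and $1/L\leq\varepsilon_n$.
Also, $L$ grows faster than any power of $n$, and
\begin{equation}\label{parameters}
m^2/\sqrt{D-m}\to0,\qquad D^2m^2/n\to0\qquad\text{as }n\to\infty.
\end{equation}
Throughout this section $n$ is larger than a suitable absolute constant.

\subsection{A generator with large support}
In $\M_Z^n$ one generator has all its coordinates equal to $1$.
We show that one generator of roughly this kind forces $\abs{S}=o(2^n)$, whatever the others are.
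The random ordering in the proof is modelled on Lubell's proof of Sperner's theorem \cite{Lubell}.

\begin{proposition}\label{spread}
If some generator has at least $D$ coordinates of absolute value at least $L^{-3}$, then $\abs{S}\leq64m^22^n/\sqrt{D-m}$.
\end{proposition}
\begin{proof}
Let $a$ be such a generator, and assume $S\neq\emptyset$.
By Lemma~\ref{sign}, after replacing $a$ by $-a$ if necessary, the set $S_+=\{u\in S:h_u(a)\geq0\}$ contains at least half of $S$.
After changing the signs of some basis vectors, there is a set $P\subseteq[n]$ of size $D$ with $a(i)\geq L^{-3}$ for $i\in P$.
Put
\[ M=2nL^3,\qquad J=L^4,\qquad\lambda=\tfrac12(1-\tfrac1m).\]
Then $2^{-m-2}\leq\lambda^m\leq2^{-m}=L^{-8}$, so $J$ satisfies the hypothesis of Lemma~\ref{entropy}.

\smallskip
\emph{The trunk.}
Choose, uniformly and independently, an ordering of $P$, an offset $r\in\{0,\dots,m-1\}$, and signs $\omega(i)\in\{\pm1\}$ for $i\notin P$.
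If $i\in P$ is in position $k\in[D]$ of the ordering, give it the \emph{level} $q(i)=\lceil(k-r)/m\rceil\in\{0,\dots,D\}$.
Define
\[ z(i)=\begin{cases}Mq(i)a(i)&\text{if }i\in P,\\ M(D+1)\omega(i)&\text{if }i\notin P.\end{cases}\]
By \eqref{compare}, $\norm{z}\leq nM(D+1)\leq J$.

Let $u\in S_+$ and let $R$ be an $m$-subset of $P$.
Say that $u$ \emph{fits} $R$ if, for some $q$,
\begin{itemize}
\item $R$ is the set of all elements of level $q$,
\item $\sigma_u(i)=-1$ when $q(i)<q$, and $\sigma_u(i)=+1$ when $q(i)>q$, and
\item $\sigma_u(i)=\omega(i)$ for all $i\notin P$.
\end{itemize}
No $u$ fits three sets, since $\sigma_u$ would be both $+1$ and $-1$ on the middle one.
Suppose that $\sigma_u(i)=-1$ for exactly $k$ elements $i$ of $P\setminus R$.
Then $u$ fits $R$ provided that these $k$ elements come first in the ordering, the elements of $R$ come next, $r\equiv k\pmod m$, and $\omega$ agrees with $\sigma_u$.
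Using $\binom Nk\leq2^N/\sqrt N$, we obtain
\begin{equation}\label{fit}
\Prob(u\text{ fits }R)\geq\frac{2^{D-n}}{m\binom Dm\binom{D-m}k}\geq\frac{2^{m-n}\sqrt{D-m}}{m\binom Dm}.
\end{equation}

\emph{The gain from one branch.}
Say that $y\in B$ \emph{hits} $(u,R)$ if $\pi_Ry\in(1-\lambda)\pi_Ru+\lambda\pi_RB$.
We claim that
\begin{equation}\label{gain}
h_u(z+y)\geq1/m\quad\text{if $u$ fits $R$ and $y$ hits $(u,R)$.}
\end{equation}
Indeed, write $y=(1-\lambda)u+\lambda b+w$ with $b\in B$ and $\pi_Rw=o$.
Then $\norm{w}\leq2$, so $\norm{w}_\infty\leq2n$.
Let $q$ be the level of $R$, and consider $z-Mqa$.
It vanishes on $R$.
At $i\in P\setminus R$ it equals $M(q(i)-q)a(i)$, which has sign $\sigma_u(i)$ and absolute value at least $ML^{-3}=2n$.
At $i\notin P$ it has sign $\omega(i)=\sigma_u(i)$ and absolute value at least $M$.
Hence $z-Mqa+w$ conforms to $\sigma_u$.
By \eqref{conform} and $h_u(a)\geq0$ we get $h_u(z+w)\geq0$.
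Therefore $h_u(z+y)\geq(1-\lambda)-\lambda=1/m$, as claimed.

\smallskip
\emph{The branches.}
Let $y_1,\dots,y_J\in B$ be copies of $(1-\lambda)\sum_{j\geq0}\lambda^jU_j$, where the $U_j$ are independent and uniform in $S_+$.
Take these copies to be independent of each other and of the choices made for the trunk.
For each $m$-set $R$, Lemma~\ref{entropy} applied to $K=\pi_RB$ and $U=\pi_RU_0$ gives
\begin{equation}\label{hit}
\sum_{u\in S_+}\Prob\bigl(\text{some $y_j$ hits }(u,R)\bigr)\geq\tfrac12J\lambda^m\abs{S_+}\geq2^{-m-3}J\abs{S_+}.
\end{equation}
Let $W$ be the number of pairs $(u,R)$ such that $u$ fits $R$ and some $y_j$ hits $(u,R)$.
By independence, \eqref{fit} and \eqref{hit},
\[ \E W\geq\frac{\sqrt{D-m}}{8m}\,2^{-n}J\abs{S_+}.\]
On the other hand, each $u$ lies in at most two such pairs.
So \eqref{gain} and Lemma~\ref{trunk} show that always $W/(2m)\leq\norm{z}+J\leq2J$.
Together these give $\abs{S_+}\leq32m^22^n/\sqrt{D-m}$.
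\end{proof}

\subsection{Generators with small support}
The factor $\frac34$ in the next proposition has a planar source: a centrally symmetric hexagon can be illuminated from three directions, while a parallelogram needs four.

\begin{proposition}\label{sparse}
Suppose that every generator has fewer than $D$ coordinates of absolute value at least $L^{-3}$, and that some generator has two coordinates of absolute value at least $L^{-2}$.
Then $\abs{S}\leq(\frac34+\frac1L)2^n$.
\end{proposition}
\begin{proof}
We may assume that the generator $a$ has $a(1),a(2)\geq L^{-2}$.
The set $I=\{i:\abs{a(i)}<L^{-3}\}$ has at least $n-D\geq n/2$ elements.
Let $R$ be a uniform random $m$-subset of $I$, and define $G$ as in Lemma~\ref{nearbox} with $\eta=L^{-3}$.
A fixed generator lies in $G$ with probability at most $\binom D2(2m/n)^2$, so $\E\nu(G)\leq2D^2m^2/n$.
By \eqref{parameters} and Lemma~\ref{nearbox} we can fix an $m$-set $R\subseteq I$ with
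\[ \tfrac56Q_R\subseteq\pi_RB\subseteq Q_R.\]

Let $a'$ be obtained from $a$ by setting its coordinates in $R$ to zero.
Then $\norm{a-a'}\leq mL^{-3}$.
Put
\[ f_1=a(1)e_1,\qquad f_2=a(2)e_2,\qquad f_3=-a',\qquad f=f_1+f_2+f_3.\]
The vector $f$ vanishes on $R\cup\{1,2\}$, and $\norm{f}_\infty\leq1$.
With $M=6nL^2$, consider the $3\cdot2^{n-m-2}$ trunks
\[ z=M(c_1f_1+c_2f_2+c_3f_3)+2M\omega,\]
where $(c_1,c_2,c_3)$ is a cyclic shift of $(1,-1,0)$, and $\omega$ is $0$ on $R\cup\{1,2\}$ and $\pm1$ elsewhere.
Each has $\norm{z}\leq(2n+4)M\leq L^3$.
We show that every $u\in S$ satisfies \eqref{serves} for one of them.

Put $s_1=\sigma_u(1)$ and $s_2=\sigma_u(2)$.
By Lemma~\ref{sign} there is a sign $s_3$ with $h_u(s_3f_3)\geq-mL^{-3}$.
There are a cyclic shift $c$ and a number $\theta\in\{\pm\frac12,\pm\frac32\}$ such that
\[ s_i(c_i-\theta)\geq\tfrac12\qquad(i=1,2,3).\]
Indeed, $c=(1,-1,0)$ with $\theta=\pm\frac12$ produces the sign patterns $(+,-,\mp)$, whose cyclic shifts are all six non-constant patterns, and $\theta=\pm\frac32$ produces the constant ones.
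Let $\omega$ agree with $\sigma_u$ outside $R\cup\{1,2\}$.
If $\pi_Rw=o$ and $\norm{w}\leq3$, then $\norm{w}_\infty\leq3n$, and
\[ z+w=M(c_3-\theta)f_3+(x+w),\]
where
\[ x=M(c_1-\theta)f_1+M(c_2-\theta)f_2+M\theta f+2M\omega.\]
The vector $x$ vanishes on $R$.
For $i=1,2$ we have $\sigma_u(i)x(i)\geq\frac12ML^{-2}=3n$.
For the remaining $i$ we have $\sigma_u(i)x(i)\geq2M-\frac32M\geq3n$.
So $x+w$ conforms to $\sigma_u$, and by \eqref{conform},
\[ h_u(z+w)\geq M\abs{c_3-\theta}\,h_u(s_3f_3)\geq-\tfrac52MmL^{-3}=-15nm/L\geq-\tfrac1{20}.\]

Applying Lemma~\ref{count} to each trunk, we conclude that
\[ \abs{S}\leq3\cdot2^{n-m-2}(2^m+10L^3)=\tfrac34(1+10L^{-5})2^n\leq(\tfrac34+\tfrac1L)2^n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that some generator has two coordinates of absolute value at least $L^{-2}$.
Then Proposition~\ref{spread} or Proposition~\ref{sparse} applies.
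In view of \eqref{parameters}, either one gives $\abs{S}\leq(\frac34+\varepsilon_n)2^n<2^n$.

Otherwise, apply Lemma~\ref{nearbox} with $R=[n]$ and $\eta=L^{-2}$.
Now $G=\emptyset$, so
\[ (1-2nL^{-2})Q_{[n]}\subseteq B\subseteq Q_{[n]}.\]
Hence the Banach--Mazur distance from $\M^n$ to $\ell_\infty^n$ is at most $1+1/L\leq1+\varepsilon_n$, and $\abs{S}\leq2^n$ by Lemma~\ref{count}.
\end{proof}

\section{Disconnecting the two middle levels}\label{sec:levels}
Put $r=\lfloor(n+2)/2\rfloor$.
Besides Sperner's theorem we use three classical results.
\begin{itemize}
\item If a family of $t$-sets has $\binom xt$ members, where $x\geq t$ is real, then its shadow (the family of $(t-1)$-subsets of its members) has at least $\binom x{t-1}$ members (Lov\'asz \cite[Problem~13.31]{Lovasz}).
\item Let $N\geq2r$, and take two non-empty families of $r$-subsets of $[N]$ such that each member of one meets each member of the other. Then their sizes sum to at most $\binom Nr-\binom{N-r}r+1$ (Hilton and Milner \cite{HM}).
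\item The vertex connectivity of a finite, connected, edge-transitive simple graph equals its minimum degree (Watkins \cite{Watkins}).
\end{itemize}

\begin{lemma}\label{antichain}
Let $\CA$ be an antichain of subsets of $[n+2]$ with $\abs{\CA}>\binom{n+2}r-r$.
Then all members of $\CA$ have the same size, and this size is $r$ or $n+2-r$.
\end{lemma}
\begin{proof}
Let $t$ be the largest size of a member, and suppose that $2t-2\geq n+2$.
The number of members of size $t$ is $\binom xt$ for some $x\in[t,2t-2]$.
Replacing them by their shadow gives an antichain that is larger by at least
\[ \binom x{t-1}-\binom xt=\binom x{t-1}\frac{2t-1-x}t.\]
On $[t,2t-2]$ this is a product of positive affine functions of $x$, so it is log-concave and is smallest at an endpoint.
The endpoint values are $t-1$ and the Catalan number $\frac1t\binom{2t-2}{t-1}\geq t-1$.
Since $t-1\geq r$, this contradicts Sperner's theorem.

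The same argument applies to the complements.
So all members have size $r$ if $n+2=2r$, and size $r$ or $r+1$ if $n+2=2r+1$.
Suppose that both sizes occur in the second case.
Each member of size $r$ meets the complement of each member of size $r+1$.
The Hilton--Milner bound then gives $\abs{\CA}\leq\binom{n+2}r-r$, a contradiction.
\end{proof}

Up to isometry, $\M_Z^n$ is $\R^{n+1}$ modulo the constant vectors, with the norm $\max_ix(i)-\min_ix(i)$; see \cite[\S2.4]{Swa07}.
The vertices of its unit ball are the characteristic vectors $\one_A$ of the non-empty proper subsets $A$ of $[n+1]$.
If $A\subsetneq A'$, then $\norm{\one_A-\one_{A'}}=1$.
Writing $h_A$ for $h_{\one_A}$, we have
\[ h_A(x)=\min_{i\in A}x(i)-\max_{i\notin A}x(i).\]

\begin{proof}[Proof of Theorem~\ref{steiner}]
We first prove the upper bound.
Each edge of a star can be replaced by a path of the same length that leaves $o$ in the direction of a vertex of $B$.
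No two edges at a vertex of an SMT have the same direction, so it suffices to consider Steiner figures of the form $\{\one_A:A\in\CF\}$.
The comparability graph of $\CF$ is disconnected, since otherwise a spanning tree of it would be a Steiner tree of length $\abs{\CF}-1$.

As shown in \cite{Swa07}, $\CF$ contains no chain $A\subsetneq A'\subsetneq A''$.
(This also follows from Lemma~\ref{trunk} with $z=\one_{A'}$, $y_1=o$ and $y_2=\one_{A\cup(A''\setminus A')}$, which would give $3\leq2$.)
Add the element $n+2$ to each member of $\CF$ that is not maximal in $\CF$.
The result is an antichain of $\abs{\CF}$ subsets of $[n+2]$.

Suppose that $\abs{\CF}>\binom{n+2}r-r$.
By Lemma~\ref{antichain}, $\CF$ consists of sets of sizes $t-1$ and $t$, where $t\in\{r,n+2-r\}$.
The comparability graph of all subsets of $[n+1]$ of these two sizes is connected and edge-transitive.
It has $\binom{n+2}r$ vertices and minimum degree $\min\{t,n+2-t\}=r$.
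We obtain $\CF$ from it by deleting fewer than $r$ vertices.
By Watkins's theorem the comparability graph of $\CF$ is connected, a contradiction.

\smallskip
For the lower bound, fix an $r$-subset $C$ of $[n+1]$.
Let $\CF$ consist of all subsets of $[n+1]$ of size $r-1$ or $r$, except the proper subsets of $C$.
Then $\abs{\CF}=\binom{n+2}r-r$, and $C$ is comparable to no other member of $\CF$.
Put $g_A=h_A^+$ for $A\in\CF$.
On a cone $x(i_1)\geq\dots\geq x(i_{n+1})$, at most two of these functions are not identically zero, namely
\[ x(i_{r-1})-x(i_r)\quad\text{and}\quad x(i_r)-x(i_{r+1}).\]
These two functionals and their sum have norm $1$, so Lemma~\ref{calibration} applies.

If $g_A(x)>0$ and $g_C(x)>0$, then $A$ and $C$ are both upper level sets of $x$, and hence are comparable.
So the open sets $\{g_C>0\}$ and $\bigcup_{A\in\CF\setminus\{C\}}\{g_A>0\}$ are disjoint.
Any Steiner tree $T$ of $\{\one_A:A\in\CF\}$ meets both of them.
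Being connected, it passes through a point $x$ at which all the $g_A$ vanish.
Since $g_A(\one_A)=1$, Lemma~\ref{calibration} gives $\ell(T)\geq\abs{\CF}$, which is the length of the star.
\end{proof}

\section{Two modifications of $\ell_\infty^n$}\label{sec:cube}

\begin{proof}[Proof of Theorem~\ref{plustwo}]
Write points as $(x,y)\in\R\times\R^{n-1}$.
The norm is
\[ \norm{(x,y)}=\max\bigl\{\norm{y}_\infty,\tfrac12(\abs{x}+\norm{y}_\infty)\bigr\}.\]
Its unit ball is the convex hull of the $2^n+2$ unit vectors $(\pm2,o)$ and $(\pm1,\tau)$, where $\tau\in\{\pm1\}^{n-1}$.
As in the previous proof, the edges at a node may be assumed to point to vertices of the ball, so $d(\M^n)\leq2^n+2$.

For the reverse inequality put $t_\tau=\min_i\tau(i)y(i)$ and $t=\min_i\abs{y(i)}$.
Assign to $(\pm2,o)$ and $(\pm1,\tau)$ the functions
\[ g_\pm=\tfrac12(\pm x-t)^+\quad\text{and}\quad g_{\pm,\tau}=\min\bigl\{t_\tau,\tfrac12(t_\tau\pm x)\bigr\}^+.\]
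Each is $0$ at the origin and $1$ at its own point.
Consider a cone on which $0\leq\tau(i)y(i)\leq\tau(j)y(j)$ for all $j$, with $\tau$ and $i$ fixed.
There $t=t_\tau=\tau(i)y(i)$ is linear, and $g_{\pm,\tau'}=0$ for $\tau'\neq\tau$.
The only functions that can be non-zero are
\begin{itemize}
\item $g_+=\frac12(x-t)$ and $g_{+,\tau}=t$, where $x\geq t$;
\item $g_{+,\tau}=\frac12(t+x)$ and $g_{-,\tau}=\frac12(t-x)$, where $\abs{x}\leq t$;
\item $g_-=\frac12(-x-t)$ and $g_{-,\tau}=t$, where $x\leq-t$.
\end{itemize}
In each case the two functionals and their sum have the form $t$ or $\frac12(\pm x\pm t)$, and so have norm at most $1$.
By Lemma~\ref{calibration}, every Steiner tree of the $2^n+2$ points together with the origin has length at least $2^n+2$.
\end{proof}

The last proof sharpens Moore's argument of walking around a tree \cite{GP}.
It shows that the star of the cube is minimal by a margin large enough to survive a perturbation of the norm.

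\begin{proof}[Proof of Theorem~\ref{conger}]
The norm lies between $\norm{\cdot}_\infty$ and $(1+4^{-n})\norm{\cdot}_\infty$, so $d(\M^n)\leq2^n$ by Lemma~\ref{count}.

Let $V=\{\pm1\}^n$ and $k=2^n\geq4$.
The star joining $o$ to $V$ has length $k(1+\lambda\sqrt n)$, and we must show that no Steiner tree $T$ of $V$ is shorter.
Allowing edges of length zero, we may assume that the leaves of $T$ are exactly the points of $V$ and that all other vertices have degree $3$.
Among the edges joining two vertices of degree $3$, let $e$ have the largest $\ell_\infty$-length, and call this length $\mu$.

Draw the abstract tree in the plane and walk around it.
The $k$ paths between consecutive leaves cover every edge twice, and each has $\ell_\infty$-length at least $2$.
Exactly two of them use $e$.
Together these two consist of two copies of $e$ and, on each side of $e$, a path between two distinct leaves.
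Their total $\ell_\infty$-length is thus at least $4+2\mu$.
It follows that the $\ell_\infty$-length of $T$ is at least $k+\mu$.

Fix a vertex $x$ of degree $3$.
The neighbour of each leaf is within Euclidean distance $k\sqrt n\,\mu$ of $x$.
Counting only the edges at the leaves, and pairing $v$ with $-v$, we find that the Euclidean length of $T$ is at least
\[ \sum_{v\in V}\norm{v-x}_2-k^2\sqrt n\,\mu\geq k\sqrt n-k^2\sqrt n\,\mu.\]
Therefore
\[ \ell(T)\geq k(1+\lambda\sqrt n)+\mu(1-\lambda k^2\sqrt n)\geq k(1+\lambda\sqrt n),\]
and $s(\M^n)\geq2^n$.
\end{proof}

\end{document}
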